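\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\dy}{\partial_y}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\cj}{\overline}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
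\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Non-uniqueness for mKdV below $H^{1/4}$]
{Non-uniqueness for the complex-valued modified KdV equation below $H^{\frac14}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the complex-valued modified KdV equation in divergence form,
$\dt u+\dx^3u=\pm\dx(|u|^2u)$, on the real line. A contraction argument gives local
well-posedness in $H^s(\R)$ and in the modulation spaces $M^{2,p}_s(\R)$ for $s\ge\frac14$,
while the integrable versions of the equation remain well-posed in $H^s(\R)$ for all $s>-\frac12$.
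We prove that $\frac14$ is the true threshold for the divergence form equation.
For every $s<\frac14$ and for both signs, there is a dense set of initial data in $H^s(\R)$,
each of which gives rise to a continuum of distinct solutions in $C([0,T];H^s(\R))$.
All of these solutions conserve the $L^2$-norm and are strong limits of smooth solutions.
In particular, the solution map has no continuous extension to any open subset of
$H^s(\R)$ or $M^{2,p}_s(\R)$ when $s<\frac14$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modified KdV equation}
This paper concerns the complex-valued modified KdV equation (mKdV) in divergence form:
\begin{equation}\label{mKdV}
\begin{cases}
\dt u+\dx^3u=\mu\,\dx(|u|^2u)\\
u|_{t=0}=u_0,
\end{cases}
\qquad (x,t)\in\R\times\R,
\end{equation}
where $\mu=1$ (defocusing) or $\mu=-1$ (focusing). This is a Hamiltonian equation, which
conserves the mass $\int|u|^2dx$ and the energy $\int\frac12|\dx u|^2+\frac\mu4|u|^4dx$.
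It arises in plasma physics \cite{KSC} and is not expected to be completely integrable.
It has two integrable relatives. One is the real-valued mKdV, obtained by restricting
\eqref{mKdV} to real-valued data. The other is Hirota's equation
\begin{equation}\label{Hirota}
\dt u+\dx^3u=\pm6|u|^2\dx u.
\end{equation}
All three equations are invariant under
\begin{equation}\label{scaling}
u(x,t)\longmapsto\ld^{-1}u(\ld^{-1}x,\ld^{-3}t),
\end{equation}
and so the scaling-critical Sobolev regularity is $s=-\frac12$.

The perturbative theory does not distinguish between these equations.
Kenig-Ponce-Vega \cite{KPV93} proved local well-posedness in $H^s(\R)$ for $s\ge\frac14$;
see also Tao \cite{Tao}. Gr\"unrock \cite{Gru} and Gr\"unrock-Vega \cite{GV} treated
the Fourier-Lebesgue spaces, with norm
$\|f\|_{\FL^{s,p}}=\|\langle\xi\rangle^s\widehat f\|_{L^p}$, for $s\ge\frac1{2p}$ and $2\le p<\infty$.
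Oh-Wang \cite{OW} and Chen-Guo \cite{CG} proved local well-posedness for $s\ge\frac14$ and $2\le p<\infty$
in the modulation spaces, with norm
\[
\|f\|_{M^{2,p}_s}=\big\|\langle n\rangle^s\|\widehat f\|_{L^2([n,n+1])}\big\|_{\ell^p_n(\Z)}.
\]
The result of \cite{OW} is stated for \eqref{Hirota}. Its proof rests on a trilinear estimate
\cite[Proposition 3.1]{OW} in norms that are invariant under complex conjugation, and hence it
applies to \eqref{mKdV} as well.

Below these thresholds, the solution map fails to be locally uniformly continuous
\cite{KPV01,CCT,Gru,OW}. This rules out a contraction argument, but it does not rule out
well-posedness. Christ-Holmer-Tataru \cite{CHT} constructed solutions to the real-valued mKdV
for $-\frac18<s<\frac14$ without using integrability, and left their uniqueness open.
Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} then proved that the real-valued mKdV and
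\eqref{Hirota} are globally well-posed in $H^s(\R)$ for every $s>-\frac12$, in the sense that
the solution map extends continuously from the Schwartz class. Haque-Killip-Vi\c san-Zhang
\cite{HKVZ} deduced global well-posedness in $M^{2,p}_s(\R)$ for $0\le s<\frac32-\frac1p$.
See also the recent work \cite{Ou} on uniqueness.

The proof in \cite{HKV} relies on complete integrability throughout. This leaves a basic
question: is the threshold $\frac14$ only a limitation of the contraction method, or does
well-posedness really end there in the absence of integrability? None of the usual obstructions
is present for $0\le s<\frac14$. This range is subcritical, it lies at or above a conserved
quantity, and on the line high frequency waves quickly leave every bounded region.

\subsection{Main results}
We show that well-posedness of \eqref{mKdV} ends at $s=\frac14$, and that it is uniqueness
which fails. By a \emph{smooth solution} we mean a solution in $C(\R;H^\infty(\R))$.
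Every $u_0\in H^\infty(\R)$ gives rise to a unique smooth solution, by the local theory in
\cite{KPV93} and the conservation of mass and energy.

\begin{theorem}\label{THM:1}
Let $\mu=\pm1$, $\frac16\le s<\frac14$, and $T>0$. There is a dense set of $u_0\in H^s(\R)$
for which \eqref{mKdV} has a family of distributional solutions
\[
u^\ta\in C([0,T];H^s(\R)),\qquad u^\ta(0)=u_0,\qquad \ta\in\C,\ |\ta|\le1,
\]
with the following properties.
\begin{itemize}
\item[(i)] Each $u^\ta$ is the limit in $C([0,T];H^s(\R))$ of a sequence of smooth solutions
to \eqref{mKdV} with initial data in $C^\infty_c(\R)$.
\item[(ii)] Each $u^\ta$ conserves the mass and belongs to $L^2([0,T];H^1_{\mathrm{loc}}(\R))$.
\item[(iii)] If $\ta\ne\ta'$, then $u^\ta$ and $u^{\ta'}$ do not agree on any interval $[0,T']$ with $T'>0$.
\end{itemize}
\end{theorem}

The condition $s\ge\frac16$ gives $H^s(\R)\subset L^3(\R)$, so that the nonlinearity has its
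classical meaning. The conclusions for smaller $s$ follow by embedding.
In view of (i), no uniqueness theorem can hold in a class of solutions that contains the
smooth solutions and is closed in $C([0,T];H^s(\R))$. We also obtain the following.

\begin{corollary}\label{COR:2}
Let $\mu=\pm1$ and $2\le p<\infty$. Let $\mathcal X$ be one of the spaces
\[
H^s(\R)\ \text{ or }\ M^{2,p}_s(\R)\ \text{ with } s<\tfrac14,\qquad
\FL^{s,p}(\R)\ \text{ with } s<\tfrac1{2p}.
\]
Let $\mathcal O\subset\mathcal X$ be open and non-empty, and let $T>0$. Then the solution map for
\eqref{mKdV} does not extend from $\mathcal O\cap C_c^\infty(\R)$ to a continuous map from
$\mathcal O$ to $\mathcal D'((0,T)\times\R)$.
\end{corollary}

Together with \cite{KPV93,OW}, this shows that \eqref{mKdV} is locally well-posed in $H^s(\R)$,
or in $M^{2,p}_s(\R)$, if and only if $s\ge\frac14$. It also shows that the theorem of
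\cite{HKV} has no counterpart for \eqref{mKdV} at any regularity below $\frac14$.

\begin{remark}
On the circle, Christ \cite{Ch} constructed non-unique weak solutions to the cubic Schr\"odinger
equation in negative Sobolev spaces, as limits of solutions to forced equations. Molinet
\cite{Mol} proved ill-posedness of the periodic mKdV below $L^2$, using the fact that high
frequency waves never leave the circle. To our knowledge, Theorem \ref{THM:1} is the first
non-uniqueness result among strong limits of smooth solutions for a Hamiltonian semilinear
dispersive equation on the line at a subcritical regularity.
\end{remark}

\begin{remark}
Our initial data are not real-valued, and both steps of the construction use the term
$u^2\dx\cj u$, which is absent from \eqref{Hirota}. There is therefore no conflict with
\cite{HKV}. We claim non-uniqueness only for a dense set of data, not for generic data.
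\end{remark}

\subsection{Outline of the proof}
Fix a small $\dl>0$ and a large $K$. The initial datum is a smooth function plus a sequence of
wave packets at frequencies $N_{j+1}=N_j^K$. The packet at frequency $N$ has $L^2$-norm about
$N^{-\frac14+\frac32\dl}$. It is the sum of two circularly polarized waves $e^{iNx}$ and
$e^{-i(N+k)x}$ with $0<k\ll1$. We combine two effects.

\smallskip\noindent
\emph{Amplification} (Section \ref{SEC:amp}). The packet is unstable under perturbations at the
mirror frequencies $-N$ and $N+k$, with growth rate $\sqrt3N^{2\dl}$. Any polynomially small
seed therefore becomes significant after a time $O(N^{-2\dl}\log N)$. The unstable mode is
detected by the quantity $\int u^2dx$, which is not conserved.

\smallskip\noindent
\emph{Crossing} (Section \ref{SEC:cross}). The packet moves to the left with speed $3N^2$.
When a fast packet $h$ runs through a slow packet $U$, the term $\dx(h^2\cj U)$ changes $U$ by
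$\mu\dx(\cj U\int h^2dt)$. This is a seed for the instability of $U$.

\smallskip
We place the packets so that each one crosses the next slower one just after its own seed has
been amplified. A number $\ta$, written into the $J$-th packet by a perturbation that vanishes
as $J\to\infty$, is then handed down to the $j$-th packet within a time that is bounded
independently of $J$.

There are two main difficulties. First, the seeds are far smaller than the error of any
fixed-order envelope approximation, and so we construct approximate solutions to very high
order. Second, we lose control of each packet once it has been used. We discard it by a
one-sided weighted estimate, which says that what lies on the left has exponentially little
influence on what lies on the right.

Several ingredients have precedents. The idea that faster and faster instabilities can carry an
infinitesimal error to large scales in finite time goes back to Lorenz \cite{Lor}. Cascades from
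infinite frequency were used to prove non-uniqueness by Christ \cite{Ch} and, for the
Navier-Stokes equations, by Coiculescu-Palasek \cite{CP}. The instability is of the type found
by Berkhoer-Zakharov \cite{BZ}, and the four-wave exchange behind it is the one studied by
Gr\'ebert-Paturel-Thomann \cite{GPT}. Our expansions are in the spirit of resonant geometric
optics \cite{JMR}. Approximating an unstable solution so accurately that a crude energy estimate
suffices is the method of Grenier \cite{Gre}. The weighted estimates come from Kato \cite{Kato}
and, at the level of the energy, from Martel \cite{Mar}.

\section{Preliminaries}

We write $z\cdot z'=\Re(z\cj{z'})$ and $F(u)=|u|^2u$, so that $F$ is the gradient of
$W(u)=\frac14|u|^4$ on $\C=\R^2$. The residual of a function $v$ is
\[
\RR(v)=\dt v+\dx^3v-\mu\dx F(v).
\]

\subsection{A one-sided stability estimate}
For $Y\in\R$, let
\[
\phi_Y(x)=(1+e^{Y-x})^{-1}\qquad\text{and}\qquad\|f\|_Y^2=\int\phi_Y|f|^2dx.
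\]
We also allow $Y=-\infty$, in which case $\phi_Y\equiv1$. If a positive weight $\Theta$ satisfies
$|\Theta'|\le\Theta$, then the Gagliardo-Nirenberg inequality on unit intervals gives
\begin{equation}\label{GN}
\int\Theta|z|^6dx\les\|z\|_{L^2}^4\int\Theta\,(|\dx z|^2+|z|^2)\,dx.
\end{equation}
Fix a small absolute constant $\eta_0>0$. In this subsection, $u$ is a smooth solution with
$\|u\|_{L^2}\le\eta_0$, and $v$ is a smooth function, compactly supported in $x$, with
\[
\|v(t)\|_{L^2}\le\eta_0\qquad\text{and}\qquad|v|\le1.
\]
We set $z=u-v$.

\begin{lemma}\label{LEM:Kato}
With $\phi=\phi_Y$, we have
\begin{equation}\label{Kato}
\frac d{dt}\|z\|_Y^2+\int\phi'|\dx z|^2
\le C\int\phi'|z|^2+C\int\phi^2|\dx v|\big(|v||z|^2+|z|^3\big)+2\|\RR(v)\|_Y\|z\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=F(v+z)-F(v)$, so that $|G|\les|z|+|z|^3$. Integration by parts gives
\[
\frac d{dt}\|z\|_Y^2=-3\int\phi'|\dx z|^2+\int\phi'''|z|^2
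-2\mu\int G\cdot(\phi'z+\phi\,\dx z)-2\int\phi\,\RR(v)\cdot z.
\]
We have $\phi=\phi'+\phi^2$ and $|\phi'''|\les\phi'$. The terms in which $G$ is multiplied by
$\phi'$ are bounded by $\int\phi'|\dx z|^2+C\int\phi'(|z|^2+|z|^6)$.
For the remaining term, set $H=W(v+z)-W(v)-F(v)\cdot z$. Then
$G\cdot\dx z=\dx H-\nabla_vH\cdot\dx v$, where $|H|\les|z|^2+|z|^6$ and
$|\nabla_vH|\les|v||z|^2+|z|^3$. Since $(\phi^2)'\le2\phi'$, we obtain
\[
\Big|\int\phi^2G\cdot\dx z\Big|\les\int\phi'(|z|^2+|z|^6)+\int\phi^2|\dx v|\big(|v||z|^2+|z|^3\big).
\]
Finally, we absorb $\int\phi'|z|^6$ by \eqref{GN} and the smallness of $\eta_0$.
\end{proof}

Taking $v=0$ gives Kato's local smoothing estimate: for $t_0\le t_1$ and $Y\in\R$,
\begin{equation}\label{LS}
\|u(t_1)\|_Y^2+\int_{t_0}^{t_1}\!\int_Y^{Y+1}|\dx u|^2dxdt\les e^{C(t_1-t_0)}\|u(t_0)\|_Y^2.
\end{equation}
The next lemma uses no regularity of $u$ beyond its mass.

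\begin{lemma}\label{LEM:stab}
There is an absolute constant $C_0\ge1$ with the following property. Let $I=[t_0,t_1]$ with
$|I|\le1$, and let $B\ge2$, $Y\in[-\infty,\infty)$, and $Z\in(-\infty,\infty]$. Suppose that, on $I$,
$v$ is supported in $|x|\le B$ and $|\dx v|\le B$. Set
\begin{align*}
\A&=\int_I\|v\,\dx v\|_{L^\infty(x\le Z)}dt,\\
\epsilon&=\|z(t_0)\|_Y+\int_I\|\RR(v)\|_Ydt+B\sup_{t\in I}\|z(t)\|_{L^2(x\ge Z)}.
\end{align*}
If $\epsilon\le(Be^{\A})^{-C_0}$, then
\begin{equation}\label{stab}
\sup_{t\in I}\|z(t)\|_Y\le C_0e^{C_0\A}\epsilon.
\end{equation}
If in addition $Y=-\infty$, $Z=\infty$, and $\A\le1$, then
\begin{equation}\label{stab2}
\sup_{Y'\in\R}\int_I\int_{Y'}^{Y'+1}|\dx z|^2dxdt\les\epsilon^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(t)=\sup_{[t_0,t]}\|z\|_Y$. By \eqref{LS}, we have $\int_I\|z\|^2_{H^1(-B,B)}dt\les B^3$. Hence
\[
\int_{t_0}^t\!\int\phi^2|\dx v||z|^3
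\le B\,m(t)^2\int_{t_0}^t\|\phi^{\frac12}z\|_{L^\infty(-B,B)}dt'\les B^2m(t)^{\frac52}.
\]
The part of $\iint\phi^2|v\,\dx v||z|^2$ with $x\ge Z$ is at most $\epsilon^2$.
Thus \eqref{Kato} and Gronwall's inequality give
$m^2\le Ce^{C\A}(\epsilon^2+\epsilon m+B^2m^{5/2})$, and therefore
\[
m(t)^2\le C_1e^{C_1\A}\big(\epsilon^2+B^2m(t)^{\frac52}\big).
\]
Since $m(t_0)\le\epsilon$, a continuity argument yields \eqref{stab} and $B^2m^{1/2}\le1$,
provided that $C_0$ is large. To prove \eqref{stab2}, integrate \eqref{Kato} with the weight
$\phi_{Y'}$ and bound the right-hand side in the same way.
\end{proof}

\subsection{Choice of parameters}
Let $0<\dl\le\frac1{100}$ and $M=20C_0+10$. We use three more constants, chosen in this order:
\begin{itemize}
\item a bound $R_0$ on harmonics, determined by $\dl$ in Section \ref{SEC:cross};
\item an exponent $K$, sufficiently large depending on $\dl$;
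\item a number of derivatives $m_0$, determined by $\dl$ and $K$ in Section \ref{SEC:amp}.
\end{itemize}
All frequencies $N$ are then taken sufficiently large. We write $A\lea B$, or $A=O_*(B)$, if
$|A|\le C(\log N)^CB$. Here $C$ may depend on the constants above and on the number of
derivatives involved, but not on $N$, on $\ta$, or on the data allowed by Definition \ref{DEF:adm}.

To a frequency $N$ we attach the quantities
\begin{equation}\label{para}
\begin{gathered}
a=N^{-\frac12+\dl},\qquad k=N^{-\frac12+2\dl},\qquad L=N^{\frac12+\dl},\qquad\s=N^{-\frac\dl2},\\
\Omega=Na^2=N^{2\dl},\qquad\beta=aL^{\frac12}N^{-1}=N^{-\frac54+\frac32\dl}.
\end{gathered}
\end{equation}
They are the amplitude, the detuning, the length of the packet, the size of the amplified seed,
the nonlinear time frequency, and the $L^2_t$-norm of the packet at a fixed point. Note that
\begin{equation}\label{para2}
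\frac{Nk}{\Omega L}=\s^2,\qquad\frac\Omega{Nk^2}=\s^4,\qquad\frac1{kL}=\s^6,\qquad\frac N{\Omega L^2}=\s^8.
\end{equation}
Subscripts $+$ and $-$ indicate the quantities attached to $N_+=N^K$ and $N_-=N^{1/K}$.

Fix $g\in C_c^\infty((-1,1))$ with $0\le g\le1$ and $g=1$ on $[-\frac12,\frac12]$, and put $\rho=g^2$.
Define the seed size $\s_0$ and the rescaled amplification time $\tau_*>0$ by
\begin{equation}\label{tau}
\s_0=N\s_+\beta_+^2,\qquad
\frac4{3\sqrt3}\,\s_0\int\rho(y)\sinh\big(\sqrt3\rho(y)\tau_*\big)dy=\s.
\end{equation}
Since $\s_0=NN_+^{-\frac52+\frac52\dl}$, we have
\begin{equation}\label{tau2}
\s_0e^{\sqrt3\tau_*}\sim\s\qquad\text{and}\qquad\log N_+\le\tau_*\le2\log N_+.
\end{equation}
The amplification time and the initial position of the packet are
\[
\Delta=\tau_*/\Omega\qquad\text{and}\qquad X=3N^2\Delta-3L.
\]
In particular, $L\ll N\le X\le N^2/10$ and $\Delta\lea N^{-2\dl}$.

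\subsection{Wave packets}
For $n=(n_1,n_2)\in\Z^2$, set $\nu_n=n_1+n_2$ and $\zeta_n=n_1N+n_2(N+k)$. We split the set
$\Lambda=\{n:\nu_n\text{ odd}\}$ into
\[
\Lambda_0=\{n:n_1-n_2\equiv1\bmod4\}\qquad\text{and}\qquad\Lambda_1=\{n:n_1-n_2\equiv3\bmod4\}=-\Lambda_0.
\]
If $n^1,n^2,n^3\in\Lambda$, then $n^1-n^2+n^3$ lies in $\Lambda_1$ exactly when an odd number of
the $n^i$ do. A \emph{profile} is a family $f=(f_n)_{n\in\Lambda}$ of smooth, compactly supported
functions of
\[
\tau=\Omega t\in[0,\tau_*]\qquad\text{and}\qquad y=(x-X+3N^2t)/L,
\]
with $f_n=0$ for $|n|$ larger than a constant independent of $N$. The associated function is
\[
\W f=a\sum_nf_n(\tau,y)\,e^{i(\zeta_nx+\zeta_n^3t)}.
\]
For profiles depending only on $y$, we evaluate this formula at $t=0$.

Let $\e_1=(1,0)$, $\e_2=(0,1)$, and $E=e^{3i\mu\rho(y)\tau}$. The \emph{pump} $\pp$ and the
\emph{signal} $\qq=\qq^\ta$ are the profiles whose non-zero components are
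\[
\pp_{\e_1}=gE,\qquad\pp_{-\e_2}=g\cj E,\qquad\qq_{-\e_1}=c\,\cj E,\qquad\qq_{\e_2}=d\,E,
\]
where
\[
\begin{pmatrix}c\\d\end{pmatrix}=i\mu\ta\s_0\,g\,e^{\rho\tau\mathbf M}\begin{pmatrix}-1\\1\end{pmatrix},
\qquad\mathbf M=i\mu\begin{pmatrix}-1&-2\\2&1\end{pmatrix}.
\]
The pump lives on $\Lambda_0$ and the signal on $\Lambda_1$. Since $\mathbf M^2=3\,\mathrm{Id}$, we have
\begin{equation}\label{cd}
e^{\rho\tau\mathbf M}=\cosh(\sqrt3\rho\tau)+\frac{\sinh(\sqrt3\rho\tau)}{\sqrt3}\mathbf M,
\qquad c+d=\frac2{\sqrt3}\,\ta\s_0\,g\sinh(\sqrt3\rho\tau).
\end{equation}
The unseeded packet at frequency $N$ is
\begin{equation}\label{packet}
\ww(x)=\W\pp(0)=a\,g\Big(\frac{x-X}L\Big)\big(e^{iNx}+e^{-i(N+k)x}\big).
\end{equation}

\begin{definition}\label{DEF:adm}
Let $|\ta|\le1$. A profile $f^\ini(y)$ is \emph{admissible} for $(N,\ta)$ if $f^\ini_n=0$ for
$|n|>R_0$, if each $f_n^\ini$ is supported where $-N^2\le X+Ly\le X+L$, and if
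\[
\sum_{n\in\Lambda_0}\|f_n^\ini-\pp_n(0)\|_{H^{m_0}_y}\le N_+^{-\dl},\qquad
\sum_{n\in\Lambda_1}\|f_n^\ini-\qq^\ta_n(0)\|_{H^{m_0}_y}\le\s\s_0.
\]
\end{definition}

In particular, an admissible profile satisfies
\begin{equation}\label{adm}
\|\W f^\ini-\ww\|_{L^2}\le N_+^{-\dl}.
\end{equation}

\section{On the amplification of a wave packet}\label{SEC:amp}

The goal of this section is to prove the following statement.

\begin{proposition}\label{PROP:amp}
Let $f^\ini$ be admissible for $(N,\ta)$. Then there is a smooth function
$h=\sum_{\nu\ \mathrm{odd}}h_\nu e^{i\nu Nx}$ on $[0,\Delta]\times\R$, where $|\nu|$ is bounded
independently of $N$, with the following properties.
\begin{itemize}
\item[(i)] $\|h(0)-\W f^\ini\|_{L^2}+\|\RR(h)\|_{L^1_tL^2_x}\le N_+^{-M}$.
\item[(ii)] Each $h_\nu(t)$ is supported in $-N^3\le x\le3N^2(\Delta-t)-L$.
\item[(iii)] $|h|\le3a$, $|\dx h|\le3Na$, and
$\|h-\W(\pp+\qq^\ta)\|_{L^\infty_tL^2_x}\lea\s^2aL^{\frac12}$.
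\item[(iv)] For every $m\ge0$, we have $\|\dx^mh_\nu\|_{L^\infty_{t,x}}\lea N^{-\frac m4}a$ and
$\|\dx^mh_\nu\|_{L^\infty_xL^2_t}\lea N^{-\frac m4}\beta$.
\item[(v)] For $0\le x\le L$, we have
\begin{equation}\label{flux}
P(x):=\sum_\nu\int_0^\Delta h_\nu h_{-\nu}\,dt=\beta^2\big(\ta\s+O_*(\s^2)\big).
\end{equation}
\end{itemize}
\end{proposition}

\subsection{The profile equation}
Let $\widetilde V_n=3(\zeta_n^2-N^2)/(\Omega L)$. If $|\nu_n|=1$, then $\widetilde V_n=O(\s^2)$ by
\eqref{para2}, and we set $V_n=0$. Otherwise, we set $V_n=\widetilde V_n>0$. Define
$(\E f)_n=(\partial_\tau-V_n\dy)f_n$ and
\[
C_n(f^1,f^2,f^3)=i\mu\nu_n\sum_{n^1-n^2+n^3=n}e^{i\Phi\tau}f^1_{n^1}\cj{f^2_{n^2}}f^3_{n^3},
\]
where
\begin{equation}\label{Phi}
\Phi=\frac{\zeta_{n^1}^3-\zeta_{n^2}^3+\zeta_{n^3}^3-\zeta_n^3}\Omega
=-\frac3\Omega(\zeta_{n^1}-\zeta_{n^2})(\zeta_{n^3}-\zeta_{n^2})(\zeta_{n^1}+\zeta_{n^3}).
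\end{equation}
We abbreviate $C(f)=C(f,f,f)$ and $dC(\pp)w=C(w,\pp,\pp)+C(\pp,w,\pp)+C(\pp,\pp,w)$, and
similarly for other trilinear maps. A direct computation gives
\[
\RR(\W f)=\Omega\,\W\Q(f),\qquad\Q(f)=\E f-C(f)+S(f),
\]
with
\[
S_n(f)=\Big((V_n-\widetilde V_n)\dy+\frac{3i\zeta_n}{\Omega L^2}\dy^2+\frac1{\Omega L^3}\dy^3\Big)f_n
-\frac1{i\nu_n}\Big(\frac{in_2k}N+\frac\dy{NL}\Big)C_n(f).
\]
All the coefficients in $S$ are $O(\s^2)$.

We measure profiles as follows. For a scalar function, let
\[
\|f\|_{(m)}=\sum_{l\le m}\Big(\sup_\tau\|\dy^lf\|_{L^2_y}+NL^{-\frac12}\sup_x\|\dy^lf\|_{L^2_t}\Big),
\]
where the $L^2_t$-norm is taken over $[0,\Delta]$ at a fixed $x$. With
$\omega(\tau)=e^{\sqrt3(\tau-\tau_*)}\le1$, let
\[
\|f\|_m=\sum_{n\in\Lambda_0}\|f_n\|_{(m)}+\sum_{n\in\Lambda_1}\|f_n/\omega\|_{(m)}.
\]
For profiles depending only on $y$, let $\|f\|_m^\ini$ be the same sum with $H^m_y$-norms and with
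$\omega(0)$ in place of $\omega$. For $m\ge1$, the norm $\|\cdot\|_{(m)}$ is an algebra norm by Sobolev's
inequality. Every term in $C_n$ with $n\in\Lambda_1$ has a factor indexed by $\Lambda_1$, and hence
\begin{equation}\label{alg}
\|C(f^1,f^2,f^3)\|_m\les\prod_{i=1}^3\|f^i\|_m.
\end{equation}
The same holds for any part of the sum defining $C$.
By \eqref{tau2}, \eqref{cd}, and Definition \ref{DEF:adm}, we have
\begin{equation}\label{pq}
\|\pp\|_m+\|\E\pp\|_m\lea1,\qquad\|\qq\|_m+\|\E\qq\|_m\lea\s,\qquad
\|f^\ini-(\pp+\qq)(0)\|^\ini_{m_0}\les\s^2.
\end{equation}

\subsection{Non-resonant interactions}
We call a triple \emph{resonant} if $n^1=n^2$, $n^3=n^2$, or $n^1=-n^3$; in this case $\Phi=0$.
Write $C=C^\res+C^\nr$ accordingly. Let $\K$ be the trilinear map obtained from $C^\nr$ by
dividing each term by $i\Phi$.

\begin{lemma}\label{LEM:NF}
For $m\ge1$, we have
\[
\|\K(f^1,f^2,f^3)\|_m+\|(\E\K-C^\nr)(f^1,f^2,f^3)\|_m
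\les\s^4\prod_{i=1}^3\big(\|f^i\|_{m+1}+\|\E f^i\|_m\big).
\]
\end{lemma}

\begin{proof}
For a non-resonant triple, each of the three factors in \eqref{Phi} has modulus at least $k$.
A signed sum of the three factors equals $2\zeta_{n^1}$, so one of them has modulus $\gtrsim N$.
Thus $|\Phi|^{-1}\les\s^4$ by \eqref{para2}, which gives the first bound.

For each $i$, one of the numbers $\zeta_n\pm\zeta_{n^i}$ is a factor in \eqref{Phi}, and the other
is the sum of the remaining two factors. Hence
$|\widetilde V_n-\widetilde V_{n^i}|\le2|\Phi|/(kL)$, and so $|V_n-V_{n^i}|\les\s^6|\Phi|$.
Now apply $\partial_\tau-V_n\dy$ to a term of $\K_n$. The derivative of $e^{i\Phi\tau}$ produces the
corresponding term of $C_n^\nr$. When the derivative falls on $f^i_{n^i}$, it produces
$(\E f^i)_{n^i}+(V_{n^i}-V_n)\dy f^i_{n^i}$, divided by $i\Phi$. The second bound follows.
\end{proof}

\subsection{Resonant interactions}
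Since $\pp_{\e_1}$ and $\pp_{-\e_2}$ both have modulus $g$, we have $\E\pp=C^\res(\pp)$.
By listing the resonant triples, we see that the linearized equation $\E w=dC^\res(\pp)w$ splits
into the following blocks.

\smallskip\noindent
$\bullet$ \textbf{Pump modes.} With $w_{\e_1}=\alpha_1E$ and $w_{-\e_2}=\alpha_2\cj E$, we have
\[
\partial_\tau\alpha_1=2i\mu\rho\Re(\alpha_1+2\alpha_2),\qquad
\partial_\tau\alpha_2=-2i\mu\rho\Re(2\alpha_1+\alpha_2).
\]
The real parts are constant and the imaginary parts grow linearly.

\smallskip\noindent
$\bullet$ \textbf{Signal modes.} We have
\begin{align*}
\partial_\tau w_{-\e_1}&=-i\mu\big(4\rho\,w_{-\e_1}+2\cj{\pp_{\e_1}}\pp_{-\e_2}w_{\e_2}\big),\\
\partial_\tau w_{\e_2}&=i\mu\big(4\rho\,w_{\e_2}+2\pp_{\e_1}\cj{\pp_{-\e_2}}w_{-\e_1}\big).
\end{align*}
Thus the vector $(Ew_{-\e_1},\cj Ew_{\e_2})$ evolves by $e^{\rho\tau\mathbf M}$. In particular,
$\E\qq=dC^\res(\pp)\qq$.

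\smallskip\noindent
$\bullet$ \textbf{Other modes.} For $n\notin\{\pm\e_1,\pm\e_2\}$, we have
$(\partial_\tau-V_n\dy)w_n=4i\mu\nu_n\rho\,w_n$.
This is a translation to the left, followed by multiplication by a unimodular function.

\begin{lemma}\label{LEM:lin}
Let $w$ solve $\E w=dC^\res(\pp)w+r$. Then, for $m\ge1$,
\[
\|w\|_m+\|\E w\|_m\lea\|w(0)\|_m^\ini+\|r\|_m.
\]
If $w(0)$ and $r$ vanish for $y>1$, then so does $w$.
\end{lemma}

\begin{proof}
By the description above and \eqref{cd}, the propagator from $\tau'$ to $\tau\ge\tau'$ has norm
$O_*(1)$ on $H^m_y$ in every block except the signal block. There, its norm is
$O_*(\omega(\tau)/\omega(\tau'))$, because $\rho\le1$. Duhamel's formula and $\tau_*\lea1$ give the required
bounds on the $L^\infty_\tau H^m_y$ parts of the norms of $w$ and $\E w$.

It remains to bound the $L^\infty_xL^2_t$ parts. Let $\varphi$ be $\dy^lw_n$ if $n\in\Lambda_0$, or
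$\dy^lw_n/\omega$ if $n\in\Lambda_1$, where $l\le m$. In the variables $(t,x)$ we have
$(\dt-b\,\dx)\varphi=\Omega\,\Gamma$ for some $b\ge3N^2$, and we have just estimated $\varphi$ and $\Gamma$ in
$L^\infty_\tau L^2_y$. Integrating $\dt|\varphi|^2$ over $[0,\Delta]\times[x,\infty)$ gives
\[
b\int_0^\Delta|\varphi(t,x)|^2dt
\le L\Big(\|\varphi(0)\|^2_{L^2_y}+2\tau_*\|\varphi\|_{L^\infty_\tau L^2_y}\|\Gamma\|_{L^\infty_\tau L^2_y}\Big).
\]
This bounds $\|w\|_m$, and the bound on $\|\E w\|_m$ then follows from the equation and \eqref{alg}.
The statement on supports follows from $V_n\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:amp}}

\noindent\textbf{Step 1: Iteration.}
Define the defect of a profile by
\[
\mathrm{def}_m(f)=\|\Q(f)\|_m+\|f(0)-f^\ini\|^\ini_m.
\]
Let $f^0=\pp+\qq$ and $f^1=f^0+\K(f^0)$. The profile $\E f^0-C^\res(f^0)$ consists of terms
with at least two factors of $\qq$. Hence \eqref{alg}, \eqref{pq}, and Lemma \ref{LEM:NF} give
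$\mathrm{def}_{m_0}(f^1)\lea\s^2$.

Suppose that, for some $m\ge4$ and $l\ge2$, a profile $f$ satisfies
\begin{equation}\label{ind}
\|f-f^0\|_m\lea\s^2\qquad\text{and}\qquad\mathrm{def}_m(f)\lea\s^l.
\end{equation}
Let $w$ solve $\E w=dC^\res(\pp)w-\Q(f)$ with $w(0)=f^\ini-f(0)$, and let $w'=d\K(\pp)w$.
By Lemmas \ref{LEM:lin} and \ref{LEM:NF}, we have $\|w\|_m\lea\s^l$ and $\|w'\|_m\lea\s^{l+4}$.
With $\widetilde f=f+w+w'$, we have
\begin{align*}
\Q(\widetilde f)&=\big(\E w'-dC^\nr(\pp)w\big)-\big(C(\widetilde f)-C(f)-dC(\pp)w\big)
+\big(S(\widetilde f)-S(f)\big).
\end{align*}
We estimate the three terms in $\|\cdot\|_{m-3}$. The first is $O_*(\s^{l+4})$ by Lemma \ref{LEM:NF}.
The second is $O_*(\s^{l+1})$, since $\|f-\pp\|_m\lea\s$. The third is $O_*(\s^{l+2})$.
Moreover, $\widetilde f(0)-f^\ini=w'(0)$. Thus $\widetilde f$ satisfies \eqref{ind} with $(m-3,l+1)$ in
place of $(m,l)$. At each step, the bound on the harmonics grows by at most a constant factor.

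Let $l_*=\lceil2K(M+1)/\dl\rceil$, $m_1=\lceil4K(M+1)\rceil$, and $m_0=3l_*+m_1+3$. After $l_*$ steps,
we obtain a profile $f$, vanishing for $y>1$, such that
\[
\|f-f^0\|_{m_1+3}\lea\s^2\qquad\text{and}\qquad\mathrm{def}_{m_1+3}(f)\lea N_+^{-M-1}.
\]

\smallskip\noindent\textbf{Step 2: Smoothing.}
We now restore the lost derivatives, at a shorter scale. Let $\varrho\in C_c^\infty((-1,1))$ have
integral one and vanishing moments of orders $1,\dots,m_1$. Let $f^\flat$ be the convolution of $f$
in $x$ with $N^{-1/4}\varrho(N^{-1/4}\,\cdot\,)$. Our norms are translation invariant and
$N^{1/4}/L\le N^{-1/4}$. Hence Taylor's formula gives
\[
\|f-f^\flat\|_3+\|C(f)-C(f)^\flat\|_3\lea N^{-\frac{m_1}4}\le N_+^{-M-1}.
\]
The convolution commutes with the linear part of $\Q$, and so
$\mathrm{def}_0(f^\flat)\lea N_+^{-M-1}$. Set
\[
h=\W f^\flat,\qquad h_\nu=a\sum_{\nu_n=\nu}f^\flat_n\,e^{i(n_2kx+\zeta_n^3t)}.
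\]
Then (i) and (iii) hold. Property (ii) holds because $f^\flat$ vanishes for $y>2$ and all the
speeds of propagation are $O(N^2)$. Property (iv) follows by placing the derivatives on the
convolution kernel, since $k\le N^{-1/4}$.

\smallskip\noindent\textbf{Step 3: The flux.}
Let $h^0_\nu$ be defined from $f^0$ in the same way. Then
$\|h_\nu-h_\nu^0\|_{L^\infty_xL^2_t}\lea\s^2\beta$, so it suffices to prove \eqref{flux} for $h^0$.
With $\vartheta=kx+((N+k)^3-N^3)t$, we have
\[
\sum_\nu h^0_\nu h^0_{-\nu}=2a^2\big(g\,(c+d)+\rho\,e^{-i\vartheta}+cd\,e^{i\vartheta}\big).
\]
Fix $x\in[0,L]$ and use $y$ as the variable of integration, so that $dt=L\,dy/(3N^2)$.
As $t$ runs over $[0,\Delta]$, the variable $y$ covers $[-1,1]$, and there
$\tau=\tau_*+O(\Omega LN^{-2})$. Since $d\vartheta/dy\sim kL=\s^{-6}$, an integration by parts shows that
the last two terms contribute $O_*(\s^6\beta^2)$. By \eqref{cd} and \eqref{tau}, the first term contributes
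\[
\frac{2\beta^2}3\cdot\frac2{\sqrt3}\,\ta\s_0\int\rho\sinh(\sqrt3\rho\tau_*)\,dy+O(\beta^2N^{-1})
=\beta^2\ta\s+O(\beta^2N^{-1}).
\]
This proves (v) and completes the proof of Proposition \ref{PROP:amp}.\qed

\section{On the crossing of two wave packets}\label{SEC:cross}

We next let the amplified packet at frequency $N$ run through the unseeded packet $\ww_-$ at
frequency $N_-$. What is left behind is an admissible profile with the same value of $\ta$.

\begin{proposition}\label{PROP:cross}
Let $h$ be as in Proposition \ref{PROP:amp}. Then there are a smooth function $v$ on
$[0,\Delta]\times\R$ and a profile $f^-$, admissible for $(N_-,\ta)$, with the following properties.
\begin{itemize}
\item[(i)] $v=h$ for $x\ge2X_-$, and $v=0$ for $x\le-X_-$. Moreover,
\[
v(0)=h(0)+\ww_-\ \text{ for }x\ge0,\qquad v(\Delta)=\W_-f^-\ \text{ on }\R.
\]
\item[(ii)] $|v|\le1$, $|\dx v|\le N^3$, $\|v(t)\|_{L^2}\le\eta_0$, and
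$\int_0^\Delta\|\dx v\|_{L^\infty(x\le4X_-)}dt\le1$.
\item[(iii)] $\|\RR(v)\|_{L^1_tL^2(x\ge0)}\le N^{-M-1}$ and $\|\RR(v)\|_{L^1_tL^2_x}\le N^{10}$.
\end{itemize}
\end{proposition}

Put $\kappa=N^{-\frac32\dl}$. By taking $K$ large, we may assume that
\begin{equation}\label{Klarge}
N_-^5\Delta\le N^{-\frac74\dl}\qquad\text{and}\qquad N_-^{10}\s\le1.
\end{equation}
The powers of $N_-$ lost below do not depend on the number of derivatives. This is why $K$ can be
chosen before $m_0$.

\subsection{Two-scale expansions}
We work with finite families $v=(v_{\nu,n}(t,x))$, indexed by $\nu\in\Z$ and $n\in\Z^2$ with
$\nu+n_1+n_2$ odd. Such a family represents the function
\[
\sum_{\nu,n}v_{\nu,n}\,e^{i(\nu N+\zeta_n^-)x},\qquad\zeta_n^-=n_1N_-+n_2(N_-+k_-),
\]
which we denote by the same letter. We call a component \emph{slow} if $\nu=0$ and \emph{fast}
otherwise. We regard $h$ as a family with $n=0$, and $\ww_-$ as a slow family with $n\in\{\e_1,-\e_2\}$.
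Let $D=\dx+i\zeta_n^-$. Then $\RR(v)$ is represented by the family
\[
\mathbf R(v)_{\nu,n}=\big(\dt+(i\nu N+D)^3\big)v_{\nu,n}-\mu(i\nu N+D)(v\,\cj v\,v)_{\nu,n},
\]
where indices add under multiplication and change sign under conjugation.

On the interval $I_-=[-X_-,4X_-]$, we use the norms
\[
|\varphi|_{q,m}=\sum_{l\le m}\sup_{x\in I_-}\|(L_-\dx)^l\varphi\|_{L^q_t([0,\Delta])}.
\]
Since $L_-\le N^{1/4}$, Proposition \ref{PROP:amp}\,(iv) gives $|h_\nu|_{\infty,m}\lea a$ and
$|h_\nu|_{2,m}\lea\beta$ for all $m$.

We first evolve the slow packet alone. Let $U=\sum_{l\le l_0}t^lU_l$ be the Taylor polynomial of the
formal solution of $\mathbf R(U)=0$ with $U_0=\ww_-$. All its components are slow, are indexed by
$\Lambda_0$, and are supported in $|x-X_-|\le L_-$. By induction, $|U_l|_{\infty,m}\les N_-^{3l}$.
We choose $l_0$ with $\kappa^{l_0}\le N^{-M-10}$. Then
\begin{equation}\label{U}
|U-\ww_-|_{\infty,m}\les N_-^3\Delta\qquad\text{and}\qquad|\mathbf R(U)|_{\infty,m}\le N^{-M-5}.
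\end{equation}

\subsection{The interaction}
We look for $v$ near $U+h$. We measure corrections $w$ and residuals $r$ by
\begin{align*}
\|w\|_{\mathcal Y_m}&=\beta^{-2}\sum_n|w_{0,n}|_{\infty,m}
+N^{\frac12}\sum_{\nu\ne0,\,n}\big(|w_{\nu,n}|_{\infty,m}+\beta^{-1}|w_{\nu,n}|_{2,m}\big),\\
\|r\|_{\mathcal Z_m}&=\beta^{-2}\sum_n|r_{0,n}|_{1,m}
+N^{-\frac32}\sum_{\nu\ne0,\,n}\big(|r_{\nu,n}|_{\infty,m}+\beta^{-1}|r_{\nu,n}|_{2,m}\big).
\end{align*}
Let $\TT=\dt-i\nu^3N^3-3\nu^2N^2D$, so that $\TT=\dt$ on slow components. Suppose that $r$ vanishes
for $x\ge X_-+L_-$, and let $w$ solve $\TT w=r$ with $w(0)=0$. For $\nu\ne0$, setting $b=3\nu^2N^2$ and
$\gamma=\nu^3N^3+b\zeta_n^-$, we have
\begin{equation}\label{transport}
w_{\nu,n}(t,x)=\frac1b\int_x^{x+bt}e^{i\gamma(x'-x)/b}\,r_{\nu,n}\Big(t-\frac{x'-x}b,x'\Big)dx'.
\end{equation}
Hence $w$ also vanishes for $x\ge X_-+L_-$. As $\TT$ commutes with $\dx$, Minkowski's inequality gives
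\begin{equation}\label{Tinv}
\|w\|_{\mathcal Y_m}\les X_-\|r\|_{\mathcal Z_m}.
\end{equation}
Define
\[
\G(w)=\mathbf R(U+h+w)-\mathbf R(U)-\mathbf R(h)-\TT w.
\]
Every term of $\G(w)$ contains a factor $U$ or $w$, and no term contains a time derivative.

\begin{lemma}\label{LEM:G}
We have $\|\G(0)\|_{\mathcal Z_m}\lea N_-$. If $w$ and $\widetilde w$ have norm at most $N_-^4$ in
$\mathcal Y_{m+3}$, then
\[
\|\G(w)-\G(\widetilde w)\|_{\mathcal Z_m}\lea N_-^3\Delta\,\|w-\widetilde w\|_{\mathcal Y_{m+3}}.
\]
\end{lemma}

\begin{proof}
A cubic term with a slow output has either no fast factor or at least two. A cubic term with a
fast output has at least one fast factor. The slow part of $\G(0)$ is therefore
\begin{equation}\label{G0}
-\mu D\Big(2\sum_\nu|h_\nu|^2\,U+\sum_\nu h_\nu h_{-\nu}\,\cj U\Big),
\end{equation}
which is $O_*(N_-\beta^2)$ in $|\cdot|_{1,m}$. The fast part is $O_*(N)$ in $|\cdot|_{\infty,m}$ and
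$O_*(N\beta)$ in $|\cdot|_{2,m}$. This proves the first claim.

Let $z=w-\widetilde w$, and normalize $\|z\|_{\mathcal Y_{m+3}}=1$. The linear terms in
$\G(w)-\G(\widetilde w)$ are $(3i\nu ND^2+D^3)z$. In $\mathcal Z_m$, their slow part is $O(N_-^3\Delta)$ and their
fast part is $O(N_-^3N^{-1})$. Each cubic term has one factor $z$ and two factors taken from $U+h+w$ or
$U+h+\widetilde w$. The latter factors are $O_*(1)$ in $|\cdot|_{\infty,m+1}$, and the fast ones are
$O_*(\beta)$ in $|\cdot|_{2,m+1}$. The contributions to the $\mathcal Z_m$-norm are as follows.
\begin{itemize}
\item Slow output with three slow factors: $O_*(N_-\Delta)$.
\item Slow output with $z$ slow and two fast factors: $O_*(N_-\beta^2)$.
\item Slow output with $z$ fast, and hence another fast factor: $O_*(N_-N^{-\frac12})$.
\item Fast output with $z$ fast: $O_*(N^{-\frac32}\cdot N\cdot N^{-\frac12})$.
\item Fast output with $z$ slow, and hence a fast factor: $O_*(N^{-\frac32}\cdot N\beta^2)$.
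\end{itemize}
Since $N^{-1/2}\le\Delta$, the second claim follows.
\end{proof}

Set $w^0=0$, and define $w^{l+1}$ by $\TT w^{l+1}=-\G(w^l)$ and $w^{l+1}(0)=0$.
Recall that $X_-\le N_-^2$. By \eqref{Klarge}, \eqref{Tinv}, Lemma \ref{LEM:G}, and induction, for any fixed $l$ and $m$ we have
\begin{equation}\label{Picard}
\|w^{l+1}-w^l\|_{\mathcal Y_m}\le\tfrac12N_-^4\kappa^l.
\end{equation}
We stop at $w=w^{l_0+1}$. Then
\begin{equation}\label{w}
\|w\|_{\mathcal Y_m}\le N_-^4,\qquad\|w-w^1\|_{\mathcal Y_m}\le N_-^4\kappa,
\end{equation}
and
\begin{equation}\label{resid}
\mathbf R(U+h+w)=\mathbf R(U)+\mathbf R(h)+\G(w^{l_0+1})-\G(w^{l_0}).
\end{equation}
The indices $n$ originate only from $U$, and the number of steps depends only on $\dl$. Hence all
indices that occur satisfy $|n|\le R_0$ for some $R_0=R_0(\dl)$. This defines $R_0$.

\subsection{Proof of Proposition \ref{PROP:cross}}
Let $\chi(x)=\chi_0(x/X_-)$, where $\chi_0$ is a fixed smooth cutoff that vanishes on $(-\infty,-1]$ and
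equals $1$ on $[-\frac12,\infty)$. Set $v=\chi\,(U+h+w)$.

Sobolev's inequality on $I_-$ gives
$\|\sup_{I_-}|\varphi|\|_{L^q_t}\les X_-|\varphi|_{q,1}$ for $q=1,2$. Together with \eqref{U}, \eqref{Picard},
\eqref{resid}, Lemma \ref{LEM:G}, and Proposition \ref{PROP:amp}\,(i), this yields the first bound in
(iii). The cutoff only creates terms of size $O(N^3)$ supported in $[-X_-,0]$, which gives the second.
The first three bounds in (ii) follow from \eqref{U}, \eqref{w}, and Proposition \ref{PROP:amp}\,(iii).
For the last one, we have
\[
\int_0^\Delta\|\dx v\|_{L^\infty(I_-)}dt\lea N_-\Delta+X_-N\beta=o(1).
\]

By Proposition \ref{PROP:amp}\,(ii), \eqref{transport}, and induction, all fast components of $w$ vanish for
$x\ge3N^2(\Delta-t)-L$. Since $L>X_-$, the function $v(\Delta)$ has only slow components. Thus (i) holds with
\[
f^-_n(y)=a_-^{-1}\big(\chi\,(U+w)_{0,n}\big)(\Delta,X_-+L_-y).
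\]
It remains to show that $f^-$ is admissible. The conditions on the harmonics and the support are clear.
Passing from $|\cdot|_{\infty,m_0}$ to $H^{m_0}_y$ and dividing by $a_-$ costs at most a factor $N_-^2$.
For the components in $\Lambda_0$, \eqref{U} and \eqref{w} give
\[
\|f_n^--\pp^-_n(0)\|_{H^{m_0}}\les N_-^2\big(N_-^3\Delta+N_-^4\beta^2\big)\ll N^{-\dl},
\]
as required.

Now consider the components in $\Lambda_1$. The family $U$ and the first term in \eqref{G0} are indexed by
$\Lambda_0$, while $\cj U$ is indexed by $\Lambda_1$. By \eqref{G0}, \eqref{U}, and \eqref{w}, the $\Lambda_1$-part of
the slow components of $(U+w)(\Delta)$ is
\[
\mu D\big(P\,\cj{\ww_-}\big)+O_*(N_-^4\kappa\beta^2)\qquad\text{in }|\cdot|_{\infty,m_0},
\]
with $P$ as in \eqref{flux}. The support of $\ww_-$ lies in $[0,L]$, where $P=\beta^2(\ta\s+O_*(\s^2))$.
By Proposition \ref{PROP:amp}\,(iv), we also have $(L_-\dx)^mP=O_*(L_-N^{-1/4}\beta^2)$ for $m\ge1$.
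So we may replace $P$ by $\ta\s\beta^2$, with a total error $O_*(N_-^4\s^2\beta^2)$.

The family $\cj{\ww_-}$ has the component $a_-g$ at each of the indices $-\e_1$ and $\e_2$. On these
components, $D$ acts as $-iN_-$ and $iN_-$, up to errors of size $O(1)$.
Recall from \eqref{tau} that $\s_{0,-}=N_-\s\beta^2$. The main terms in $f^-_{-\e_1}$ and $f^-_{\e_2}$ are
therefore $-i\mu\ta\s_{0,-}g$ and $i\mu\ta\s_{0,-}g$, which are the components of $\qq^{\ta,-}(0)$. We conclude that
\[
\sum_{n\in\Lambda_1}\|f^-_n-\qq_n^{\ta,-}(0)\|_{H^{m_0}}\lea\s_{0,-}\big(N_-^{-1}+N_-^5\s\big)\les\s_{0,-}N_-^{-1}.
\]
For large $N$, the left-hand side is thus at most $\s_-\s_{0,-}$. Hence $f^-$ is admissible for $(N_-,\ta)$.\qed

\section{Proof of Theorem \ref{THM:1} and Corollary \ref{COR:2}}

\subsection{The initial data}
Choose $\dl$ so that $s<\frac14-3\dl$. Let $\psi\in C_c^\infty(\R)$. We construct $u_0$ arbitrarily close to
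$\psi$ in $H^s(\R)$. Since $T$ is arbitrary, the scaling \eqref{scaling} allows us to assume that
$\|\psi\|_{L^2}\le\eta_0/2$, $\|\psi\|_{L^\infty}\le\frac12$, and $T\ge1$.

Let $N_0$ be large and let $N_{j+1}=N_j^K$. A subscript $j$ now refers to the quantities attached to
$N_j$. We may assume that $\psi$ is supported in $|x|\le X_0$. The packet $\ww_j$ in \eqref{packet} is
supported in $[\frac12X_j,2X_j]$ and satisfies
\begin{equation}\label{size}
\|\ww_j\|_{H^r}\les N_j^{r-\frac14+\frac32\dl},\qquad r\ge0.
\end{equation}
For $J\ge1$ and $|\ta|\le1$, define
\begin{equation}\label{data}
u_0=\psi+\sum_{j=1}^\infty\ww_j,\qquad
u_0^{J,\ta}=\psi+\sum_{j=1}^J\ww_j+\W_J\qq^\ta(0).
\end{equation}
The last term has $H^1$-norm at most $N_{J+1}^{-2}$. Hence $u_0^{J,\ta}\to u_0$ in $H^s(\R)$ as
$J\to\infty$, and $\|u_0-\psi\|_{H^s}\to0$ as $N_0\to\infty$.

Let $u=u^{J,\ta}$ be the smooth solution with data $u_0^{J,\ta}$. All the estimates below are uniform in
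$J$ and $\ta$. Define the times
\[
t_{J+1}=0\qquad\text{and}\qquad t_j=t_{j+1}+\Delta_j\quad\text{for }1\le j\le J.
\]
Then $t_j\le2\Delta_j$. We first record that the slow packets hardly change while the fast ones are at work.

\begin{lemma}\label{LEM:crude}
Let $1\le j\le J$. On $[0,4\Delta_{j+1}]$, we can write $u=V+z$, where $V$ is supported in $|x|\le2X_j$ and
\begin{gather*}
\Big\|V(t)-\psi-\sum_{i=1}^j\ww_i\Big\|_{H^2}\le N_{j+1}^{-\dl},\\
\sup_t\|z(t)\|_{L^2}^2+\sup_{Y}\int_0^{4\Delta_{j+1}}\!\!\int_Y^{Y+1}|\dx z|^2dxdt\les N_{j+1}^{-\frac12+3\dl}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $V$ be the Taylor polynomial in $t$, of degree $l_0$, of the solution with data
$\psi+\sum_{i\le j}\ww_i$. Its $l$-th coefficient is $O(N_j^{3l+m})$ in $H^m$. By \eqref{Klarge}, this gives the
first bound, as well as $\|\RR(V)\|_{L^2}\le N_{j+1}^{-1}$. Now apply Lemma \ref{LEM:stab} with $Y=-\infty$,
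$Z=\infty$, and $B=N_j^2$. We have $\A\le1$, and \eqref{size} gives
$\epsilon\les N_{j+1}^{-1/4+3\dl/2}$. This is at most $(Be)^{-C_0}$ when $K$ is large.
\end{proof}

\subsection{The cascade}

\begin{proposition}\label{PROP:cascade}
For each $1\le j\le J$, there is a profile $f^j$, admissible for $(N_j,\ta)$, such that
\begin{equation}\label{Hj}
\|u(t_{j+1})-\W_jf^j\|_{L^2(x\ge3X_{j-1})}\le N_{j+1}^{-M}.
\end{equation}
Moreover, if $h^j$ is the function obtained from $f^j$ by Proposition \ref{PROP:amp}, then
\begin{equation}\label{right}
\sup_{0\le t\le\Delta_j}\|u(t_{j+1}+t)-h^j(t)\|_{L^2(x\ge4X_{j-1})}\le N_{j+1}^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $j$. For $j=J$, \eqref{Hj} holds with $f^J=(\pp+\qq^\ta)(0)$ and no error.
Suppose that \eqref{Hj} holds for some $j$, and shift time so that $t_{j+1}$ becomes $0$.
We repeatedly use the bounds $\phi_Y(x)\le e^{x-Y}$ on $\R$ and $\phi_Y\ge\frac12$ on $[Y,\infty)$. Since $X_i\ge N_i$, the factor
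$e^{-X_i/2}$ is smaller than any fixed negative power of $N_{i+2}$.

\smallskip\noindent\textbf{Step 1: Proof of \eqref{right}.}
Apply Lemma \ref{LEM:stab} on $[0,\Delta_j]$ with
\[
v=h^j,\qquad Y=4X_{j-1},\qquad Z=\infty,\qquad B=N_j^3.
\]
By Proposition \ref{PROP:amp}\,(iii) and \eqref{tau2}, we have $\A\le9\Omega_j\Delta_j\le18\log N_{j+1}$.
By \eqref{Hj} and Proposition \ref{PROP:amp}\,(i), we have
\[
\epsilon\les N_{j+1}^{-M}+e^{-X_{j-1}/2}\les N_{j+1}^{-M}.
\]
As $Be^{\A}\le N_{j+1}^{19}$ and $M=20C_0+10$, the lemma applies and gives \eqref{right}.

\smallskip\noindent\textbf{Step 2: Proof of \eqref{Hj} for $j-1$, when $j\ge2$.}
Let $v$ and $f^{j-1}=f^-$ be obtained from $h^j$ by Proposition \ref{PROP:cross}.
Apply Lemma \ref{LEM:stab} on $[0,\Delta_j]$ with this $v$ and with
\[
Y=3X_{j-2},\qquad Z=4X_{j-1},\qquad B=N_j^3.
\]
By Proposition \ref{PROP:cross}\,(ii), we have $\A\le1$. We estimate the three terms in $\epsilon$.

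On $x\ge2X_{j-2}$, both $u$ and $v$ are initially equal to $\ww_{j-1}+\ww_j$, up to an error
$O(N_{j+1}^{-\dl})$ in $L^2$. For $u$, this follows from Lemma \ref{LEM:crude}. For $v$, it follows from
\eqref{adm} and parts (i) of Propositions \ref{PROP:amp} and \ref{PROP:cross}. Hence the first term is
$O(N_{j+1}^{-\dl}+e^{-X_{j-2}/2})$. The second term is $O(N_j^{-M-1}+N_j^{10}e^{-X_{j-2}/2})$ by
Proposition \ref{PROP:cross}\,(iii). The third term is at most $N_j^3N_{j+1}^{-1}$ by \eqref{right}, because
$v=h^j$ for $x\ge Z$.

For $K$ large, we obtain $\epsilon\les N_j^{-M-1}$, and so \eqref{stab} applies. Since
$v(\Delta_j)=\W_{j-1}f^{j-1}$, this gives \eqref{Hj} for $j-1$.
\end{proof}

\subsection{Uniform bounds}
Proposition \ref{PROP:cascade} says nothing about a packet after it has been used. The next
proposition provides the compactness that we need. Let $\mathbf P_{>\ld}$ be the projection onto the
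frequencies $|\xi|>\ld$. Implicit constants may now depend on $T$.

\begin{proposition}\label{PROP:bound}
For $\ld\ge N_1$ and $0\le t\le T$, we have
\[
\|\mathbf P_{>\ld}u(t)\|_{L^2}+\|u(t)\|_{L^2(x\le-\ld^3)}\les\ld^{-\frac14+3\dl}.
\]
\end{proposition}

\begin{proof}
Let $\Psi(x)=(1+\ld^{-1}e^{-x/\ld^2})^{-1}$. Then $0<\Psi'\le\ld^{-2}\Psi$ and
$|\Psi''|+|\Psi'''|\les\Psi'$. Moreover, $1-\Psi\les\ld^{-1}$ for $x\ge-\ld^2$, and $\Psi\le\frac12$ for $x\le-\ld^3$.
Consider the bounds
\begin{equation}\label{split}
\int\Psi|\dx u|^2dx\les\ld^{\frac32+5\dl},\qquad\int(1-\Psi)|u|^2dx\les\ld^{-\frac12+5\dl}.
\end{equation}
At any time when \eqref{split} holds, the claim follows by writing $u=\Psi u+(1-\Psi)u$.

\smallskip\noindent\textbf{Step 1: The bounds \eqref{split} persist forward in time.}
Let $\Xi=-\dx^2u+\mu F(u)$, so that $\dt u=\dx\Xi$, and let
$\mathcal H=\int\Psi(\frac12|\dx u|^2+\frac\mu4|u|^4)$. By \eqref{GN}, we have
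$1+\mathcal H\sim1+\int\Psi|\dx u|^2$. Integration by parts and \eqref{GN} give
\begin{align*}
\frac d{dt}\mathcal H&=-\frac32\int\Psi'|\Xi|^2+\mu\int\Psi'F(u)\cdot\Xi+\int\Psi''\dx u\cdot\Xi\\
&\le C\int\Psi'\big(|u|^6+|\dx u|^2\big)\le C\ld^{-2}(1+\mathcal H).
\end{align*}
Similarly,
\[
\frac d{dt}\int(1-\Psi)|u|^2=\int3\Psi'|\dx u|^2-\Psi'''|u|^2+\frac{3\mu}2\Psi'|u|^4\le C\ld^{-2}(1+\mathcal H).
\]
Hence, if \eqref{split} holds at a time $t'$, then it holds on $[t',T]$.

\smallskip\noindent\textbf{Step 2: Choice of $t'$.}
If $\ld\ge N_J$, then \eqref{split} holds at $t'=0$ by \eqref{size}. Otherwise, let $N_j\le\ld<N_{j+1}$ with
$1\le j<J$. For $t\le4\Delta_{j+1}$, the claim and the second bound in \eqref{split} follow from
Lemma \ref{LEM:crude} and \eqref{size}. It remains to find $t'\in I:=[2\Delta_{j+1},4\Delta_{j+1}]$ at which the first
bound holds.

We begin with the region that the fast packets have left. Let $j<i\le J$. By \eqref{Hj} for $i-1$, we have
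$\|u(t_i)\|_{L^2(x\ge2X_{i-1})}\le N_i^{-M}$. Hence $\|u(t_i)\|_Y\les N_i^{-M}$ for $Y\ge3X_{i-1}$.
We apply \eqref{LS} from the time $t_i\le2\Delta_{j+1}$ and sum over unit intervals, obtaining
\[
\int_I\int_{3X_{i-1}}^{3X_i}|\dx u|^2dxdt\les X_iN_i^{-2M}\le N_i^{-1}.
\]
For $Y\ge3X_J$, we use \eqref{LS} from time $0$, where $\|u(0)\|_Y^2\le e^{2X_J-Y}$. Since $\ld^2\ge3X_j$,
summing these bounds gives
\[
\int_I\int_{x\ge\ld^2}|\dx u|^2dxdt\les N_{j+1}^{-1}.
\]
On $x\le\ld^2$, we write $u=V+z$ as in Lemma \ref{LEM:crude} and use $\int_{-\infty}^{\ld^2}\Psi\,dx\les\ld^2\log\ld$.
Altogether,
\[
\frac1{|I|}\int_I\int\Psi|\dx u|^2dxdt\les N_j^{\frac32+3\dl}+\frac{\ld^2\log\ld}{\Delta_{j+1}}N_{j+1}^{-\frac12+3\dl}.
\]
By \eqref{tau2}, we have $\Delta_{j+1}^{-1}\log\ld\le N_{j+1}^{2\dl}$. Since $N_j\le\ld<N_{j+1}$, the right-hand side is
$O(\ld^{\frac32+5\dl})$. This yields the desired time $t'$.
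\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Fix $\ta$, and let $s<s'<\frac14-3\dl$. By Proposition \ref{PROP:bound}, the sequence $\{u^{J,\ta}\}_J$ is bounded
in $C([0,T];H^{s'})$ and tight in $L^2$ as $x\to-\infty$. It is tight as $x\to+\infty$ by \eqref{LS}, since the
initial data converge in $L^2$. By the equation and $H^{s'}\subset L^3$, the time derivatives are bounded
in $H^{-3}$. The Arzel\`a-Ascoli theorem and interpolation give a subsequence that converges in
$C([0,T];H^s)$. Call the limit $u^\ta$. The convergence holds in $C([0,T];L^2\cap L^3)$, so $u^\ta$ is a
distributional solution with $u^\ta(0)=u_0$, and it conserves the mass. Together with \eqref{LS}, this
proves (i) and (ii).

We turn to (iii). Fix $j\ge1$, and let $\Delta_j'=\Delta_j-3L_jN_j^{-2}$. At the time $\Delta_j'$, the function
$\W_j(\pp+\qq^\ta)$ is supported in $[5L_j,7L_j]$, which lies in $\{x\ge4X_{j-1}\}$. For $J\ge j$,
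\eqref{right} and Proposition \ref{PROP:amp}\,(iii) give
\[
\big\|u^{J,\ta}(t_{j+1}+\Delta_j')-\W_j(\pp+\qq^\ta)(\Delta_j')\big\|_{L^2(x\ge4X_{j-1})}\lea\s_j^2a_jL_j^{\frac12}.
\]
As $J\to\infty$, the time $t_{j+1}+\Delta_j'$ converges to $t_j^*=\Delta_j'+\sum_{i>j}\Delta_i$, which does not depend on
$\ta$. Hence the same bound holds for $u^\ta(t_j^*)$.

The signal $\qq^\ta=\ta\qq^1$ is linear in $\ta$. By \eqref{tau2} and \eqref{cd}, the components of $\qq^1$ satisfy
$|c|+|d|\ge|c+d|\sim\s_j$ for $|y|\le\frac12$ at the time $\Delta_j'$. They multiply waves of frequencies $-N_j$ and
$N_j+k_j$, which are almost orthogonal. Therefore
\[
\|u^\ta(t_j^*)-u^{\ta'}(t_j^*)\|_{L^2}\ge\big(c_0|\ta-\ta'|-O_*(\s_j)\big)\,\s_ja_jL_j^{\frac12}
\]
for some $c_0>0$ independent of $j$. If $\ta\ne\ta'$, the right-hand side is positive for all large $j$.
Since $t_j^*\to0$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:2}]
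We have $H^s(\R)\subset M^{2,p}_s(\R)$ for $p\ge2$. For $r\ge0$, we also have
\[
\|\ww_j\|_{\FL^{r,p}}\les N_j^ra_jL_j^{1-\frac1p}\le N_j^{r-\frac1{2p}+2\dl},
\]
and the last term in \eqref{data} obeys a smaller bound. Hence, if $\dl$ is small enough, then in each case
$u_0^{J,\ta}\to u_0$ in $\mathcal X$ as $J\to\infty$, and $u_0\to\psi$ in $\mathcal X$ as $N_0\to\infty$. These facts are not
affected by the fixed rescaling made above. Since $C_c^\infty(\R)$ is dense in $\mathcal X$, we may choose
$\psi\in\mathcal O$, and then $N_0$ so large that $u_0\in\mathcal O$. A continuous extension of the solution map would
send $u_0$ to $u^\ta$ for every $\ta$. This contradicts Theorem \ref{THM:1}\,(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} A.~L.~Berkhoer, V.~E.~Zakharov,
\emph{Self excitation of waves with different polarizations in nonlinear media},
Soviet Phys. JETP 31 (1970), 486--490.

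\bibitem{CG} M.~Chen, B.~Guo,
\emph{Local well and ill-posedness for the modified KdV equations in subcritical modulation spaces},
Commun. Math. Sci. 18 (2020), 909--946.

\bibitem{Ch} M.~Christ,
\emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation},
arXiv:math/0503366.

\bibitem{CCT} M.~Christ, J.~Colliander, T.~Tao,
\emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations},
Amer. J. Math. 125 (2003), 1235--1293.

\bibitem{CHT} M.~Christ, J.~Holmer, D.~Tataru,
\emph{Low regularity a priori bounds for the modified Korteweg-de Vries equation},
Lib. Math. (N.S.) 32 (2012), 51--75.

\bibitem{CP} M.~P.~Coiculescu, S.~Palasek,
\emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data},
arXiv:2503.14699.

\bibitem{GPT} B.~Gr\'ebert, \'E.~Paturel, L.~Thomann,
\emph{Beating effects in cubic Schr\"odinger systems and growth of Sobolev norms},
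Nonlinearity 26 (2013), 1361--1376.

\bibitem{Gre} E.~Grenier,
\emph{On the nonlinear instability of Euler and Prandtl equations},
Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{Gru} A.~Gr\"unrock,
\emph{An improved local well-posedness result for the modified KdV equation},
Int. Math. Res. Not. 2004, no.~61, 3287--3308.

\bibitem{GV} A.~Gr\"unrock, L.~Vega,
\emph{Local well-posedness for the modified KdV equation in almost critical $\widehat{H^r_s}$-spaces},
Trans. Amer. Math. Soc. 361 (2009), 5681--5694.

\bibitem{HKVZ} S.~Haque, R.~Killip, M.~Vi\c san, Y.~Zhang,
\emph{Global well-posedness and equicontinuity for mKdV in modulation spaces},
arXiv:2411.05300.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, M.~Vi\c san,
\emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$},
Forum Math. Pi 12 (2024), Paper No.~e6.

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier, J.~Rauch,
\emph{Resonant one-dimensional nonlinear geometric optics},
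J. Funct. Anal. 114 (1993), 106--231.

\bibitem{KSC} C.~F.~F.~Karney, A.~Sen, F.~Y.~F.~Chu,
\emph{Nonlinear evolution of lower hybrid waves},
Phys. Fluids 22 (1979), 940--952.

\bibitem{Kato} T.~Kato,
\emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation},
Studies in applied mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KPV93} C.~Kenig, G.~Ponce, L.~Vega,
\emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle},
Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KPV01} C.~Kenig, G.~Ponce, L.~Vega,
\emph{On the ill-posedness of some canonical dispersive equations},
Duke Math. J. 106 (2001), 617--633.

\bibitem{Lor} E.~N.~Lorenz,
\emph{The predictability of a flow which possesses many scales of motion},
Tellus 21 (1969), 289--307.

\bibitem{Mar} Y.~Martel,
\emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations},
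Amer. J. Math. 127 (2005), 1103--1140.

\bibitem{Mol} L.~Molinet,
\emph{Sharp ill-posedness results for the KdV and mKdV equations on the torus},
Adv. Math. 230 (2012), 1895--1930.

\bibitem{OW} T.~Oh, Y.~Wang,
\emph{On global well-posedness of the modified KdV equation in modulation spaces},
Discrete Contin. Dyn. Syst. 41 (2021), 2971--2992.

\bibitem{Ou} Z.~Ouyang,
\emph{Unconditional uniqueness of KdV and mKdV Green solutions at low regularity},
arXiv:2611.09885.

\bibitem{Tao} T.~Tao,
\emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations},
Amer. J. Math. 123 (2001), 839--908.

\end{thebibliography}

\end{document}
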